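# Cantor sets in generalized synchronization of chaos by non-invertible maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stable response to a non-invertible drive is a multivalued function of the state of the drive. Afraimovich, Cordonet and Rulkov conjectured that its sets of values generically contain Cantor sets when the drive has positive entropy. We prove this for every continuous interval map and for nonlinear responses of any dimension, without assuming hyperbolicity, a Markov partition or an invertible response. For transitive piecewise monotone drives, every set of values is typically perfect and has positive Hausdorff dimension. We also give a criterion for drives of higher dimension, treat the logistic map driven by the tent map, and construct a system whose sets of values are all countably infinite.

## I. Introduction

In generalized synchronization a driven system forgets its initial condition, and its state is determined by the driving signal [1]. If the drive is invertible, the response becomes a function of the current state of the drive [2]. If it is not, one state has many pasts and the relation is multivalued [3–6].

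Afraimovich, Cordonet and Rulkov [3] showed that the attractor is then a union of continuous branches, one for each backward itinerary. Their theorem does not say whether these branches differ, so it leaves undetermined the set $h(x)$ of response states over a point $x$. They noted that $h(x)$ could be finite, be countable, or contain a Cantor set. They conjectured that the last case is generic for drives of positive entropy, and they left open the construction of a countable example with positive entropy.

The geometry of such sets was explored further in [4–6]. Results on their size come from the theory of solenoidal attractors. Dimensions are known under transversality conditions [7,8], and Tsujii [9] proved that transversality is typical for affine responses. For affine responses over $x\mapsto bx \bmod 1$, Ren [10] obtained an exact dichotomy in the analytic case, and Galli, Passaglia and Ulliana [11] recently found the typical dimension for a response of any dimension. All these results require an expanding drive and invertible fibre maps. They do not cover a drive with critical points, or the logistic response simulated in [3]. Generic embedding theorems such as [12] concern invertible drives.

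This paper proves the conjecture for all continuous interval maps (Theorem 1). It then bounds the dimension of every $h(x)$ in terms of entropy (Theorem 2), shows that different itineraries give different branches (Theorem 3), and treats drives of any dimension (Theorem 4). Our perturbation method follows the prevalence arguments of [13,14]. The horseshoe in Lemma 2 is built as for snap-back repellers [15], and the counting of overlaps in Theorem 2 adapts an idea of [9]. The new ingredient is Lemma 1, which counts mergers and singularities of response orbits together.

We consider the system

$$x_{n+1}=f(x_n),\qquad y_{n+1}=g(x_n,y_n). \tag{1}$$

Here $f$ is a continuous map of a compact set $X\subset\mathbb R^m$, and $y$ lies in a closed ball $Y\subset\mathbb R^\ell$. Fix a closed ball $B_x\supset X$ and an integer $r\ge2$. The response $g$ belongs to the open set $\mathcal D\subset C^r(B_x\times Y,\mathbb R^\ell)$ of maps with values in the interior of $Y$. For interval maps, $X=B_x=I=[0,1]$.

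## II. Theoretical Results

Let $P(x)$ be the set of backward orbits $p=(x_0,x_{-1},\dots)$ with $x_0=x$. We call $j$ the *depth* of the entry $x_{-j}$, and $\sigma$ deletes the first entry. Put $g_x=g(x,\cdot)$ and

$$G_p^n=g_{x_{-1}}\circ\dots\circ g_{x_{-n}},\qquad Y(p)=\bigcap_n G_p^n(Y).$$

The fibre over $x$ of the maximal attractor of (1) is the compact set $h(x)=\bigcup_{p\in P(x)}Y(p)$. When $Y(p)$ is one point, we denote it by $H(p)$.

The response is *stable* if $\operatorname{diam}G_p^n(Y)\to0$ uniformly in $p$. This is the stability assumption of [3], in the uniform form in which it is used there. No rate is required.

For $0<\lambda<1$, we say that $g$ is *$(A,\lambda)$-contracting along $p$* if $\operatorname{Lip}G^n_{\sigma^jp}\le A\lambda^n$ for all $j,n\ge0$. It is *exponentially stable* if the same $A,\lambda$ serve for all $p$. This is an open condition. If $g$ is $(A,\lambda)$-contracting along $p$, replacing the fibre maps one at a time gives

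$$|H_g(p)-y'|\le A\sum_{j\ge1}\lambda^{j-1}\sup_y|g(x_{-j},y)-g'(x'_{-j},y)| \tag{2}$$

for any $g'$, $p'$ and $y'\in Y_{g'}(p')$. Accordingly we use the metric $d_\lambda(p,p')=\sum_{j\ge0}\lambda^j|x_{-j}-x'_{-j}|$, summed over the members in the case of tuples.

A *probe* for a set $E\subset C^r$ is a finite-dimensional subspace all of whose translates meet $E$ in Lebesgue null sets. A set is *negligible* if it is covered by countably many closed sets that have probes. Such a set is both meagre and shy [14]. A property is *typical* if it holds outside a negligible set.

A map of $I$ is *piecewise monotone* if $I$ is a finite union of closed intervals, called laps, on which it is strictly monotone. We write $h_{\rm top}$ for topological entropy.

**Theorem 1.** *Let $f$ be a continuous map of $I$ with $h_{\rm top}>0$.*

*(i) There are a nondegenerate interval $Z\subset I$ and a nowhere dense negligible set $\mathcal E\subset\mathcal D$ such that every stable $g\notin\mathcal E$ satisfies*
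$$\inf_{x\in Z}\dim_H h(x)>0.$$
*In particular, each of these fibres contains a Cantor set.*

*(ii) If $f$ is transitive and piecewise monotone, one can take $Z=I$. Moreover, for typical stable $g$ there is $\delta>0$ such that every nonempty relatively open subset of every fibre has dimension at least $\delta$. Thus all fibres are perfect.*

The proof rests on two lemmas. The first holds for any drive.

An orbit $p$ along which $g$ is contracting is *regular* if $\det D_yg(x_{-j},H(\sigma^jp))\ne0$ for all $j\ge1$. A tuple $(p^1,\dots,p^N)$ of backward orbits is *free* if only finitely many pairs of its entries $x^i_{-j}$ coincide. We use one criterion for freeness.

**(F)** Distinct orbits in $P(x)$ form a free tuple if their first non-periodic entries occur at the same finite depth $\tau$. This holds, in particular, if they share a non-periodic entry at some depth.

To see this, suppose $x^i_{-j}=x^{i'}_{-j'}$ with $\tau\le j<j'$. If $\tau=0$, applying $f^j$ shows that $x$ is periodic. If $\tau\ge1$, applying $f^{j-\tau+1}$ identifies a periodic entry with a non-periodic one. Both are impossible. At equal depths, distinct backward orbits agree only finitely often.

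**Lemma 1.** *Fix $\lambda$, and let $\Sigma$ be a compact set of $N$-tuples of backward orbits with $\dim_H(\Sigma,d_\lambda)\le d$. For typical $g$, the following holds for every free tuple in $\Sigma$ along whose members $g$ is $(A,\lambda)$-contracting for some $A$.*

*(a) If the points $(x_0^i,H(p^i))$ take $\rho$ distinct values, then $\ell(N-\rho)\le d$.*

*(b) If $N>d$, at least one $p^i$ is regular.*

**Proof.** Suppose that $(g^*,\mathbf p^*)$ violates (a) or (b), and put $z^i_j=(x^i_{-j},H(\sigma^jp^i))$. Choose $k\ge1$ so that every entry of depth at least $k$ differs from all other entries of the tuple. In case (b), take $k$ so large that each orbit has a point $z^i_j$ with $1\le j\le k$ at which $D_yg^*$ is singular, and mark one such point on each orbit.

Let $\mathcal V$ be the set of points $z^i_j$ with $1\le j\le k$, and let $\mathcal V'=\mathcal V\cup\{z^1_0,\dots,z^N_0\}$. The $N$ distinct points $z^i_k$ are the *leaves*. Each $v\in\mathcal V$ has an image $v^+\in\mathcal V'$ under (1). Let $\rho'=|\mathcal V'\setminus\mathcal V|$, and let $e$ be the number of distinct marked points. Then

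$$d<\ell(N-\rho')+e. \tag{3}$$

In case (a) this follows from $\rho'\le\rho$. In case (b), orbits that end at distinct points of $\mathcal V'\setminus\mathcal V$ share no point of $\mathcal V$. Hence $e\ge\rho'$, and the right side of (3) is at least $N$.

The *pattern* of the violation consists of an integer $A$, the depth $k$, the coincidences among the $z^i_j$ with $j\le k$, and the marks. There are countably many patterns. For the given one, let $\mathcal Z\subset\mathcal D\times\Sigma$ consist of the pairs $(g,\mathbf p)$ that are $(A,\lambda)$-contracting and have at least these coincidences and singularities. By (2), $\mathcal Z$ is relatively closed and the $z^i_j$ are continuous on it.

We will find a closed neighbourhood $\mathcal N$ of $(g^*,\mathbf p^*)$ such that the projection of $\mathcal Z\cap\mathcal N$ to $C^r$ has a probe. This suffices: the projection is closed because $\Sigma$ is compact, and countably many such neighbourhoods cover all violations.

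Let $L$ bound the Lipschitz constants of $g$ and $D_yg$ for $g$ near $g^*$. Choose $T$ with

$$(3L+1)A\lambda^T/(1-\lambda)\le\tfrac12 .$$

For each $v=(x_v^*,y_v^*)\in\mathcal V$, take a smooth function $0\le\chi_v\le1$ equal to $1$ near $v$. Choose the supports disjoint, of diameter less than $1$, and disjoint from the fibres over the entries of $\mathbf p^*$ of depths $k+1,\dots,k+T$. The probe consists of the maps

$$\pi_t=\sum_{v\in\mathcal V}\chi_v\,\bigl(a_v+B_v(y-y^*_v)\bigr),\qquad |t|=\max_v(|a_v|+\|B_v\|),$$

with vectors $a_v$ and matrices $B_v$. Its dimension is $(\ell+\ell^2)|\mathcal V|$, and $\sup|\pi_t|\le|t|$.

For a pair in $\mathcal Z\cap\mathcal N$, let $z_v=(x_v,w_v)$ be the point corresponding to $v$, and put $Q_v=D_yg(z_v)$. Take $\mathcal N$ so small that $\chi_v=1$ near $z_v$ and the entries of depths $k+1,\dots,k+T$ still avoid the supports.

Consider two pairs $(g,\mathbf p)$ and $(g',\mathbf p')$ in $\mathcal Z\cap\mathcal N$ with $g'=g+\pi_t$. Then

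$$B_v=Q'_v-D_yg(z'_v),\qquad a_v=w'_{v^+}-g(z'_v)-B_v(w'_v-y_v^*).$$

Since $w_{v^+}=g(z_v)$, we obtain

$$|t|\le2\max_{\mathcal V}\|Q'_v-Q_v\|+(3L+1)\max_{\mathcal V'}|z'_v-z_v|.$$

At a leaf, (2) gives

$$|w'_v-w_v|\le C\,d_\lambda(\mathbf p,\mathbf p')+A\lambda^T|t|/(1-\lambda).$$

By the choice of $T$, the last term can be absorbed into the left side of the previous inequality.

Thus, on any translate of the probe, $g$ is a Lipschitz function of three data: the tuple $\mathbf p$, the values $w_v$ at the non-leaves, and the matrices $Q_v$. Of these matrices, $e$ are singular. The data therefore range over a set of dimension at most

$$d+\ell(|\mathcal V|+\rho'-N)+\ell^2|\mathcal V|-e .$$

By (3), this is less than the dimension of the probe. $\square$

We always apply Lemma 1 to countably many sets $\Sigma$ and to all rational $\lambda$ at once.

For interval maps we need two standard facts [16,17].

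**(I1)** If $0<\theta<h_{\rm top}$, then for arbitrarily large $n$ some compact interval $J$ contains at least $e^{n\theta}$ disjoint compact intervals $J_i$ with $f^n(J_i)\supset J$.

**(I2)** Let $f$ be transitive and piecewise monotone. Then $h_{\rm top}>0$, and $f^k$ has $e^{kh_{\rm top}+o(k)}$ laps. Every nondegenerate interval $J$ satisfies $f^k(J)\cup f^{k+1}(J)=I$ for large $k$.

A *sheet* over an interval $Z$ assigns to each $x\in Z$ an orbit in $P(x)$ whose entries depend monotonically, though perhaps discontinuously, on $x$. A *segment* is a sheet of finite length. We concatenate segments from the present to the past.

If $J$ and $Z$ are compact intervals with $f^k(J)\supset Z$, there is a segment of length $k$ over $Z$ that ends in $J$. For $k=1$, travel in $J$ from a preimage of $\min Z$ to a preimage of $\max Z$, and assign to $x$ the first preimage of $x$ encountered. The general case follows by composition.

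Sheets have one-sided limits. For a tuple of $N$ sheets, form the sum $\sum_{i,j}\pm\lambda^jx^i_{-j}$, with signs that make each term nondecreasing. This sum embeds the set of values of the tuple isometrically in an interval of length $N/(1-\lambda)$. Hence **the closure of a tuple of sheets has dimension at most one**.

By (I1), there are segments $S_0,S_1$ of a common length $n$ over an interval $J$ that end in disjoint compact subintervals $J_0<J_1$. Let $\psi_0,\psi_1$ be their end maps. Replacing $S_i$ by $S_iS_i$, we may assume that both maps are strictly increasing. With $\omega=\max J$, the sequence $\psi_0^k(\omega)$ decreases strictly to a point $q\in J_0$ with $f^n(q)=q$. The interval $U=(q,\omega]$ contains $J_1$ and is mapped into itself by $\psi_0$. Also $\psi_0^k\to q$ uniformly on $U$.

Put $\Gamma_u=g_{f^{n-1}(u)}\circ\dots\circ g_u$. Let $\Omega\subset\mathcal D$ be the open set of responses for which some iterate of $\Gamma_q$ is a strict contraction of $Y$. Denote the fixed point of $\Gamma_q$ by $y^*$.

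An orbit *tends to $q$* if $x_{-j_0-nk}\to q$ for some $j_0$. It does so *through $U$* if these entries lie in $U$. A response in $\Omega$ is contracting along every orbit that tends to $q$. The constants are uniform over nearby responses and over orbits that stay near the cycle of $q$ from a given depth on. A *returning sheet* is a sheet $RS_0^\infty$ over $U$, where $R$ is a segment ending in $U$.

**Lemma 2.** *Let $g\in\Omega$, with $D\Gamma_q(y^*)$ invertible. Suppose that every neighbourhood of $y^*$ contains distinct values $H(p^1),H(p^2)$, where $p^1,p^2$ are regular orbits obtained as limits of returning sheets as $x\downarrow q$. Then there is $\delta>0$ such that the following holds for all responses near $g$. If $p$ is regular and tends to $q$ through $U$, every neighbourhood of $H(p)$ meets $h(x_0)$ in a set of dimension at least $\delta$.*

**Proof.** All choices below are uniform over responses near $g$. In a norm adapted to $D\Gamma_q(y^*)$, choose a closed ball $V$ about $y^*$ and $\eta_0>0$ such that, for $u\in[q,q+\eta_0]$, the map $\Gamma_u$ is a bi-Lipschitz contraction of $V$ into its interior.

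Take two sheets $R_iS_0^\infty$ with distinct limit values $H(p^i)\in\operatorname{int}V$. Lengthen $R_i$ by copies of $S_0$ until it ends in $(q,q+\eta_0]$, and put $b_i=H(\sigma^{|R_i|}p^i)\in\operatorname{int}V$.

As $u\downarrow q$, the composition of fibre maps along $R_i(u)$ converges in $C^1$. By regularity, its limit is a local diffeomorphism at $b_i$, and it sends $b_i$ to $H(p^i)$. So there are balls $V_i\subset V$ about $b_i$, an interval $U'=(q,q+\eta]$ with $\eta\le\eta_0$, and $\gamma>0$ with the following property. For $u\in U'$, the two compositions are uniformly bi-Lipschitz on $V_1$ and $V_2$, and their images lie in $V$ at distance at least $\gamma$.

Now append $K$ copies of $S_0$ to $R_i$. The composition along these copies maps $V$ onto a set of exponentially small diameter. This set contains the value of $H$ on the tail $S_0^\infty$ that follows $R_i(u)$, which by (2) is close to $b_i$ if $\eta$ is small. For large $K$, the set therefore lies in $V_i$, and $R_iS_0^K$ ends in $U'$.

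Each $u\in U'$ thus has two backward segments that end in $U'$. Their fibre maps send $V$ into $V$, have images at least $\gamma$ apart, and shrink distances by no more than a fixed factor $\kappa\in(0,1)$. Concatenating the segments according to a sequence in $\{1,2\}^{\mathbb N}$ produces a point of $h(u)\cap V$. Sequences that first differ in place $k+1$ produce points at least $\gamma\kappa^k$ apart. The map from points back to sequences is therefore Hölder, and

$$\dim_H(h(u)\cap V)\ge\delta:=\log2/|\log\kappa|\qquad(u\in U').$$

Finally, let $p$ be as in the statement, with $u_k=x_{-j_0-nk}\in U'$ for $k\ge k_0$. The bi-Lipschitz map $\Gamma_{u_{k_0+1}}\circ\dots\circ\Gamma_{u_k}$ sends $h(u_k)\cap V$ into $h(u_{k_0})$. As $k\to\infty$, the images shrink to $H(\sigma^{j_0+nk_0}p)$. At this point $G_p^{j_0+nk_0}$ is a local diffeomorphism, which proves the claim. $\square$

**Proof of Theorem 1.** *Step 1: the periodic orbit.* Let $q_j=f^j(q)$, with $j$ taken modulo the least period of $q$. Let $\mathcal E_0$ be the set of $g$ whose return map over this cycle has a fixed point with a multiplier of modulus $0$ or $1$. This set is closed in $\mathcal D$.

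Perturb $g$ by $\sum_j\chi_j(x)(a_j+B_jy)$, where the $\chi_j$ have disjoint supports and equal $1$ near $q_j$. A response cycle $(y_j)$ with derivatives $(Q_j)$ determines the parameters through the $C^1$ formulas

$$B_j=Q_j-D_yg(q_j,y_j),\qquad a_j=y_{j+1}-g(q_j,y_j)-B_jy_j .$$

For a cycle that puts the perturbed response in $\mathcal E_0$, the product $\Pi$ of the $Q_j$ satisfies the nontrivial polynomial equation $\det\Pi\cdot\det(\Pi\otimes\Pi-\mathrm{Id})=0$. The corresponding parameters form a null set. Hence $\mathcal E_0$ is negligible and nowhere dense.

If $g$ is stable, the return map has a fixed point that attracts $Y$ uniformly, so none of its multipliers lies outside the unit circle. Thus every stable $g\notin\mathcal E_0$ belongs to $\Omega$. On $\Omega\setminus\mathcal E_0$, the matrix $D\Gamma_q(y^*)$ is invertible.

*Step 2: two homoclinic orbits.* Consider the limits, as $x\downarrow q$, of the sheets $S_0^KS_1S_0^\infty$ and $S_0^KS_1S_1S_0^\infty$. They share the entry $\zeta=\psi_1(q+)\in J_1$, which is non-periodic because $f^n(\zeta)=q\ne\zeta$. They differ $n$ steps further back. By (F), the pair is free.

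Apply Lemma 1 with $d=0$: part (a) to the pair, and part (b) to each orbit. For typical $g\in\Omega$ and every $K$, both orbits are regular and their values differ. These values tend to $y^*$ as $K\to\infty$. So Lemma 2 applies to typical $g\in\Omega$.

*Step 3: reaching every point.* Fix a nondegenerate compact interval $J'\subset U$. Let $R$ be a segment over a compact interval $Z$ that ends in $J'$. Consider the sheets

$$s=RS_0^\infty,\qquad s_j=RS_0^jS_1S_0^\infty .$$

At any $x\in Z$, take either their values or their limits from one side. The resulting orbits tend to $q$ through $U$, so their deep entries are non-periodic. For large $j$, the orbits given by $s$ and $s_j$ share such an entry and differ further back. They form a free pair.

The closure of each pair $(s,s_j)$ has dimension at most one. By Lemma 1(b) with $N=2$ and $d=1$, a typical $g\in\Omega$ makes one of the two orbits regular, simultaneously for all $x$ and all choices of side.

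Beyond a fixed depth, these sheets stay in the region where every $\Gamma_u$ is nonsingular on $V$. Regularity is therefore a condition on finitely many steps. By (2), it persists for nearby responses, and also along the same sheet on the chosen side of $x$. By compactness of $Z$, for all responses near $g$ every $x\in Z$ has a regular orbit that tends to $q$ through $U$. Lemma 2 gives $\dim_Hh(x)\ge\delta$ on $Z$.

The conclusion of (i) thus holds on an open set $\mathcal O\subset\Omega$ that contains all typical elements of $\Omega$. The set $\mathcal E=\mathcal E_0\cup(\Omega\setminus\mathcal O)$ is negligible and nowhere dense. Taking $Z=J'$ proves (i). In the setting of (ii), apply the argument to the two intervals $f^k(J')$ and $f^{k+1}(J')$, which cover $I$ by (I2).

*Step 4: perfectness.* Given $p\in P(x)$ and $k'$, the first $k'$ steps of $p$ lie on one of finitely many inverse branches of $f^{k'}$. Prolong this branch, over a compact interval containing $x$, by one of the two segments just used. Only countably many segments $R$ arise in this way.

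For typical $g$, Step 3 then gives a regular orbit $p'$ that tends to $q$ through $U$ and agrees with $p$ for $k'$ steps. By stability, $H(p')\to H(p)$ as $k'\to\infty$. Lemma 2 completes the proof. $\square$

The proof of (i) uses stability over only one periodic orbit of the drive. It therefore also covers responses in $\Omega$ whose synchronization is not uniform.

The conjecture in [3] is phrased for pairs of maps, and this form follows.

**Corollary to Theorem 1.** *Fix an integer $s\ge0$. Consider the pairs $(f,g)$ with $f\in C^s(I,I)$, $h_{\rm top}>0$ and $g\in\mathcal D$. Outside a meagre set, every stable pair has an interval of fibres that contain Cantor sets.*

**Proof.** Entropy is lower semicontinuous on interval maps [16], so these pairs form a Polish space. The fibre $h(x)$ is upper semicontinuous in $(f,g,x)$, and $\dim_H$ is a Borel function of compact sets [18]. Hence the stable pairs that have a fibre of dimension zero over every rational interval form an analytic set, which has the Baire property. By Theorem 1, each section of this set with $f$ fixed is meagre. The Kuratowski–Ulam theorem [19] shows that the set is meagre. $\square$

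For invertible responses, the entropy controls the size of every fibre.

**Theorem 2.** *Let $f$ be transitive and piecewise monotone. For typical $g$ the following holds. If $g$ is $(A,\lambda)$-contracting along all orbits, and $|g_x(y)-g_x(y')|\ge\kappa|y-y'|$ everywhere with $\kappa>0$, then every $x\in I$ satisfies*

$$\frac{\min\{h_{\rm top},\ \ell|\log\lambda|\}}{|\log\kappa|}\le\dim_Hh(x)\le\min\Bigl\{\ell,\ \frac{h_{\rm top}}{|\log\lambda|}\Bigr\}.$$

**Proof.** By (I2), $h(x)$ is covered by $e^{kh_{\rm top}+o(k)}$ sets of diameter $O(\lambda^k)$. This gives the upper bound.

For the lower bound, we may increase $\lambda$ slightly and assume that it is rational. Fix a rational $\theta$ with $0<\theta<\min\{h_{\rm top},\ell|\log\lambda|\}$. Put $d_0=\theta/|\log\lambda|$, and choose $N$ with $\ell(N-1)>1+Nd_0$.

By (I1), for arbitrarily large $n$ there are $M=\lfloor e^{n\theta}\rfloor$ segments of length $n$ over an interval $J$ that end in disjoint compact subintervals. Each sequence in $\{1,\dots,M\}^{\mathbb N}$ defines a sheet. Let $\Sigma$ be the closure of the set of $N$-tuples of values of these sheets at a common point.

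If the first $k$ symbols of the $N$ sequences are fixed, the tuples lie within $O(\lambda^{nk})$ of a single tuple of sheets. So $\Sigma$ is covered by $O(M^{Nk}\lambda^{-nk})$ sets of diameter $O(\lambda^{nk})$, and $\dim_H\Sigma\le1+Nd_0$. By Lemma 1(a), for typical $g$ the map $H$ is nonconstant on every free tuple in $\Sigma$.

Now take $nN+1$ of the sheets with distinct first symbols, evaluated at a common point, or any limit of such tuples. The entries of depth $n$ are distinct, and at most one of them is periodic. If the common point is non-periodic, any $N$ of the orbits satisfy (F). Otherwise $nN$ of them have $1\le\tau\le n$, and some $N$ have the same $\tau$. In both cases $H$ is nonconstant on the tuple. By compactness, its values have diameter greater than a fixed $\gamma>0$.

For $x\in J$, a *piece of level $k$* is the set of values of $H$ on the sheets with $k$ prescribed initial symbols. We have shown that a set of diameter at most $\gamma$ meets at most $nN$ pieces of level one. Pulling back by the fibre maps and using induction, a set of diameter at most $\gamma\kappa^{n(k-1)}$ meets at most $(nN)^k$ pieces of level $k$. The mass distribution principle, applied to the image of the uniform Bernoulli measure, gives

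$$\dim_Hh(x)\ge\frac{\log(M/(nN))}{n|\log\kappa|}\qquad(x\in J).$$

Every point of $I$ has an iterated preimage in $J$, and the fibre maps are bi-Lipschitz. So this bound holds on all of $I$. Let $n\to\infty$, and then let $\theta$ increase to its bound. $\square$

The two bounds in Theorem 2 approach each other as $\kappa$ approaches $\lambda$.

Next we turn to the expectation in [3] that different driving signals produce different outputs. Suppose that $f$ has $\nu$ laps. A backward itinerary $\alpha$ through the laps determines an orbit $p_\alpha(x)$ for $x$ in a closed interval, possibly degenerate or empty. The corresponding branch is $h^\alpha(x)=H(p_\alpha(x))$.

**Theorem 3.** *Let $f$ be transitive and piecewise monotone. For typical exponentially stable $g$, no two branches $h^\alpha,h^\beta$ with $\alpha\ne\beta$ coincide on a nondegenerate interval.*

**Proof.** Grand orbits are countable, and points with dense forward orbits are residual. So we can choose a countable dense set $D\subset I$ whose points have pairwise disjoint grand orbits, none containing a periodic point or an endpoint of a lap.

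For distinct $x^1,\dots,x^N\in D$, let $\Sigma$ consist of the $2N$-tuples $(p_\alpha(x^i),p_\beta(x^i))_{i\le N}$, over all $\alpha,\beta$ for which they are defined. This compact set is covered by $\nu^{2k}$ sets of diameter $O(\lambda^k)$. Its dimension is at most $d=2\log\nu/|\log\lambda|$, which does not depend on $N$.

If $\alpha\neq\beta$, the tuple is free by (F) and the choice of $D$. If the two branches agree at all the $x^i$, Lemma 1(a) gives $\ell N\le d$. They therefore agree at only finitely many points of $D$. $\square$

In higher dimensions entropy cannot be the criterion, since a homeomorphism may have positive entropy and one-point fibres. What matters is the number of pasts.

**Theorem 4.** *Let $f$ be a finite-to-one continuous map of a compact set $X\subset\mathbb R^m$.*

*(i) Fix $x\in X$. For typical exponentially stable $g$, the fibre $h(x)$ contains a Cantor set if and only if $P(x)$ is uncountable.*

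*(ii) Let $X$ be a closed connected smooth manifold, and let $f$ be a $C^1$ expanding covering of degree at least two. For typical exponentially stable $g$, every fibre is perfect.*

**Proof.** (i) Necessity follows from $h(x)=H(P(x))$. Conversely, let $\mathcal K$ be the perfect kernel of an uncountable $P(x)$. The cylinders, obtained by fixing finitely many entries, form a countable base of $P(x)$. At most one orbit in $P(x)$ has only periodic entries. So every nonempty open subset of $\mathcal K$ contains the nonempty trace of a cylinder whose last fixed entry is non-periodic.

Choose two orbits in each such trace. By (F) and Lemma 1(a) with $d=0$, for typical $g$ the map $H$ separates every chosen pair. Thus $H$ is nonconstant on every nonempty open subset of $\mathcal K$. It follows that $H(\mathcal K)$ is perfect and contains a Cantor set.

(ii) Cover $X$ by finitely many closed balls on which the inverse branches of all iterates are defined and uniformly Lipschitz. Fix one infinite prolongation of each finite branch. Over each ball, any $N$ of these prolongations define a compact set of tuples of dimension at most $m$.

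Every cylinder contains a smaller one whose last fixed entry is non-periodic, and the smaller one contains $N$ distinct chosen orbits. Take $N$ with $\ell(N-1)>m$. By (F) and Lemma 1(a), $H$ is nonconstant on every cylinder of every $P(x)$. $\square$

## III. Synchronization sets over the tent map: examples

A theorem on typical responses does not decide a given example. Lemma 2 can, however, be checked directly for the system simulated in [3]. The drive is the tent map with inverse branches

$$\psi_L(x)=bx,\qquad\psi_R(x)=1-(1-b)x,\qquad 0<b<1 .$$

The response is

$$y_{n+1}=\varphi(y_n)+\epsilon f(x_n),\qquad\varphi(y)=\mu y(1-y),\qquad\mu=(1-\epsilon)a, \tag{4}$$

with $0<a<4$ and $0<\epsilon<1$. For small $\eta>0$, the interval $Y=[\eta,1-\eta]$ is trapping if $\mu>1$, and $Y=[-\eta,1]$ is trapping if $\mu<1$.

**Proposition 1.** *Let $b\ne\frac12$, $\mu<3$ and $\mu\ne1,2$. There is $\delta>0$ such that every nonempty relatively open subset of every fibre of (4) has dimension at least $\delta$.*

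**Proof.** For a fixed response, the proof of Lemma 2 needs only continuity of $g$ and $D_yg$, and it does not use $S_1$. We apply it with $q=0$, $n=1$, $U=(0,1]$ and $S_0=\psi_L$. The map $\Gamma_0=\varphi$ has a fixed point $y^*$ that attracts $Y$ uniformly. Its multiplier, $\mu$ or $2-\mu$, has modulus strictly between $0$ and $1$.

Put $T_x(y)=\epsilon x+\varphi(y)$. For small complex $x$, these maps contract a disc about $y^*$ into itself. So the branch $w_0$ with itinerary $L^\infty$ is holomorphic near $0$. The equation $w_0(x)=T_x(w_0(bx))$ extends it to an entire function that is real on $\mathbb R$. The branches $w_k$ with itineraries $L^{k-1}RL^\infty$ are then also entire, since

$$w_1(x)=T_x(w_0(\psi_Rx)),\qquad w_{k+1}(x)=T_x(w_k(bx))\quad(k\ge1).$$

On the real line $w_k(x)\le\epsilon x+\mu/4$, so $w_k(x)\to-\infty$ as $x\to-\infty$. In particular $w_k\not\equiv\frac12$ and $w_k+w_0\not\equiv1$.

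Suppose that $w_1\equiv w_0$. Then $v(x)=w_0(x)-\epsilon x$ satisfies $v\circ\psi_L^{-1}=\varphi\circ w_0=v\circ\psi_R^{-1}$. Thus $v$ is invariant under an affine map of slope $-b/(1-b)$, whose modulus is not $1$, and so $v$ is constant. This is impossible, because $v(x)=\varphi(w_0(bx))$ is unbounded. The identity

$$(w_{k+1}-w_0)(x)=\mu\,\bigl[(w_k-w_0)(1-w_k-w_0)\bigr](bx)$$

now shows by induction that $w_k\not\equiv w_0$ for all $k\ge1$.

Choose a closed interval $V$ about $y^*$ that does not contain $\frac12$ and on which $T_x$ is an injective contraction into $V$ for $0\le x\le\eta_1$. Choose $k_0\ge1$ with $w_{k_0}(0)\in\operatorname{int}V$. Shrink $\eta_1$ so that $w_0$ and $w_{k_0}$ map $[0,\eta_1]$ into $V$, and so that none of the analytic functions

$$w_{k_0}-w_0,\qquad w_j-\tfrac12\ \ (1\le j\le k_0),\qquad w_0\circ\psi_L^i\circ\psi_R-\tfrac12\ \ (i\ge0)$$

vanishes on $(0,\eta_1]$. Only finitely many $i$ impose a condition, since $w_0(0)=y^*\neq\frac12$. For $0<x\le\eta_1$ and $k\ge k_0$, the orbit with itinerary $L^{k-1}RL^\infty$ is then regular. Moreover, $w_k(x)\ne w_0(x)$ and $w_k(x)\to w_0(x)$.

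Let $\mathcal R(x)$ be the set of values of the regular orbits of $x$ whose itineraries end in $L^\infty$. We have shown that $\mathcal R(b^j)$ is infinite for large $j$. The map $g_x$ is at most two-to-one, and

$$\mathcal R(f(x))\supset g_x\bigl(\mathcal R(x)\setminus\{\tfrac12\}\bigr).$$

Since $f^{j+1}(b^j)=0$, the set $\mathcal R(0)$ is infinite. Further iteration of $\varphi$ shows that it has infinitely many points in every neighbourhood of $y^*$. This is the hypothesis of Lemma 2. Hence $\dim_Hh(u)\ge\delta$ for all small $u>0$, with $0<\delta\le1$.

Every $x$ has such an iterated preimage $u$. The maps $g_x$ preserve dimension, because they are locally bi-Lipschitz away from one point. So $\dim_Hh(x)\ge\delta$ for all $x$.

Finally, let $y\in Y(p)$. Either $Y(p)$ is a nondegenerate interval, or the sets $G_p^k(h(x_{-k}))$ shrink to $y$. In both cases every neighbourhood of $y$ meets the fibre in a set of dimension at least $\delta$. $\square$

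The simulations in [3] use $b=0.677$ and $a=3.7$. Proposition 1 then covers every coupling $7/37<\epsilon<1$ except $17/37$ and $27/37$, including the values $0.4$ and $0.6$ studied there. If $\mu<\frac12$, the response contracts by a factor less than $\frac12$. The fibres then have dimension less than one, so each of them is itself a Cantor set.

The countable case also occurs, although Theorem 1 shows that it is exceptional.

**Proposition 2.** *The tent map, which has entropy $\log2$, has a $C^\infty$ exponentially stable response all of whose fibres are countably infinite.*

**Proof.** Let $x^*=1/(2-b)>b$ be the fixed point of $\psi_R$. Take smooth functions $\beta,\theta:I\to[0,\frac12]$, with $\beta>0$ exactly on $[0,x^*)$ and $\theta>0$ exactly on $(x^*,1]$. Put $g(x,y)=\beta(x)y+\theta(x)$ and $Y=[-2,2]$.

If $x_{-j}\ge x^*$ for some $j\ge1$, then $H(p)$ depends only on the entries up to depth $j$. Such orbits give countably many values. Since $\psi_R$ maps $[0,x^*)$ into $(x^*,1]$, at most two other orbits lie in $P(x)$. So $h(x)$ is countable.

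For $k\ge1$, an itinerary beginning with $L^kR$ gives the value

$$\theta(\psi_R(b^kx))\prod_{j=1}^k\beta(b^jx).$$

These values are positive and tend to zero, so $h(x)$ is infinite. $\square$

## IV. Conclusions

For interval drives, positive entropy forces a Cantor structure in the synchronized attractor for all stable responses outside a nowhere dense, shy set. This proves the conjecture of [3]. For transitive piecewise monotone drives, that structure is typically present near every point of every fibre. If the response is also exponentially stable, the branches of [3] are typically all different.

The mechanism is a count of conditions. Each merger of response orbits costs $\ell$ conditions, and each singular step costs one. A monotone family of pasts supplies only one free parameter, however irregular the drive may be.

Two questions remain open. We have not determined the exact dimension of the fibres when the response folds or contracts unevenly. For general drives of higher dimension, Theorem 4(i) treats any prescribed countable set of fibres, but not all fibres at once.
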